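# A short proof of the Avramov–Veliche theorems on stable cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avramov and Veliche proved that the rank of a single stable cohomology group of the residue field detects whether a local ring is regular, complete intersection, or Gorenstein. Their proof uses the homotopy Lie algebra and the Poincaré–Birkhoff–Witt theorem. We replace this theory by two short applications of the comparison theorem for free resolutions. A third application gives their structure theorems for the stable cohomology algebra. It also answers their question whether this algebra splits for every Gorenstein ring of codimension at least two.

## 1. Statements and previous work

Let $(R,\mathfrak m,k)$ be a commutative noetherian local ring of dimension $d$, embedding dimension $e$ and codimension $c=e-d$. It is *singular* if it is not regular. Let $\varepsilon\colon F\to k$ be a minimal free resolution.

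The maps that vanish on $F_i$ for $i\gg0$ are called *bounded*. They form a subcomplex of $\operatorname{Hom}_R(F,F)$. Write $B$, $E$ and $S$ for the cohomology of this subcomplex, of the whole complex, and of the quotient. Thus $E=\operatorname{Ext}_R(k,k)$, and $S=\widehat{\operatorname{Ext}}_R(k,k)$ is the stable cohomology algebra. There is a long exact sequence, compatible with the actions of $E$:
$$\cdots\to B^n\to E^n\xrightarrow{\ \iota\ }S^n\to B^{n+1}\to\cdots\tag{1}$$

Let $I$ be the graded $k$-dual of $E$, with its natural left action, and put $(\Sigma M)^n=M^{n+1}$. Set
$$s_n=\operatorname{rank}_kS^n,\qquad \beta_n=\operatorname{rank}_kE^n,\qquad \mu^n=\operatorname{rank}_k\operatorname{Ext}^n_R(k,R),\qquad \sum_n b_nt^n=\frac{(1+t)^d}{(1-t)^c}.$$
In particular $\beta_n=b_n=0$ for $n<0$.

The main theorem of Avramov and Veliche is the following [AV, 5.1.8, 6.4, 6.5, 6.8, 7.2(1)].

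**Theorem A.** *Fix any $n\in\mathbb Z$.*

1. *If $R$ is singular, there is an exact sequence of graded left $E$-modules*
$$0\to E\xrightarrow{\ \iota\ }S\to\bigoplus_i(\Sigma^{1-i}I)^{\mu^i}\to0.$$
2. *$R$ is regular if and only if $s_n=0$.*
3. *$R$ is Gorenstein if and only if $s_n<\infty$. If $R$ is Gorenstein and singular, then $s_n=\beta_n+\beta_{d-1-n}$.*
4. *If $R$ is singular, then $s_n\ge b_n+b_{d-1-n}$, with equality when $R$ is a complete intersection. Conversely, if equality holds and $n\ge2$ or $n\le d-3$, then $R$ is a complete intersection.*

For singular $R$ we identify $E$ with $\iota(E)$ and define a graded $E$-subbimodule of $S$ by
$$T=\{\sigma\in S: E^{\ge i}\sigma=0\text{ for some }i\}.$$
The condition $\operatorname{depth}E\ge2$ means that the graded groups $\operatorname{Hom}_E(k,E)$ and $\operatorname{Ext}^1_E(k,E)$ vanish.

**Theorem B.** *Let $R$ be singular.*

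1. *$E\cap T=0$ and $S=E+E\cdot S^{<0}$.*
2. *Any graded left $E$-submodule of $S$ complementary to $E$ equals $T$.*
3. *If $\operatorname{depth}E\ge2$, then $S=E\oplus T$.*
4. *Suppose $\widehat R=Q'/(f)$, where $(Q',\mathfrak n')$ is a singular local ring and $f\in\mathfrak n'^2$ is a non-zero-divisor. Then $\operatorname{depth}E\ge2$, and $T$ is a two-sided ideal with $T\cdot T=0$.*
5. *Suppose $R$ is Gorenstein and $c\ge2$. Then $S=E\oplus T$, and $T$ is a two-sided ideal with $T\cdot T=0$. Moreover $T=E\cdot S^{<0}\cong\Sigma^{1-d}I$ as left $E$-modules.*

### Previous work

The injectivity of $\iota$ is due to Martsinkovsky [Ma], who used the DG algebra resolutions of Tate and Gulliksen. It is equivalent to an earlier result of Lescot [Le]; see [IMT, Theorem 3.2].

The only proof of the whole of Theorem A that I know is the one in [AV]. It uses the theorem of Milnor–Moore, André and Sjödin that $E$ is the enveloping algebra of a graded Lie algebra, together with the graded Poincaré–Birkhoff–Witt theorem. These are used twice: to prove that $\iota$ is injective, and to bound $\beta_n$ from below. The bound can also be obtained from the Gulliksen–Schoeller theorem that the acyclic closure of $k$ is minimal; see [Av, §§6.3, 7.1]. The later papers [AI, F1, IMT] quote the injectivity of $\iota$.

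Parts 1–4 of Theorem B are [AV, Theorem 7.2]. The splitting in part 5 is proved in [AV, Theorem 9.2] only under an additional hypothesis: that $E$ has a complement in $S$, that $\operatorname{depth}E\ge2$, or that $E$ has a normal non-zero-divisor of positive degree. Whether it always holds is [AV, Question 9.3]. Ferraro [F1, §5] determined the algebra $S$ for Gorenstein rings with $\operatorname{depth}E\ge2$.

### What is new

- Lemma 1 deduces the injectivity of $\iota$ from the single fact that $F$ is infinite.
- Lemma 3 proves the bound on $\beta_n$ by considering an element of least degree in a kernel. With Lemma 1, this proves Theorem A without Lie algebras, Hopf algebras, the Poincaré–Birkhoff–Witt theorem or acyclic closures.
- Theorem B is proved without these tools as well. Part 5 removes the additional hypotheses from [AV, Theorem 9.2] and answers [AV, Question 9.3] affirmatively.

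I know of no published answer to that question. I have not seen the unpublished manuscript of Avramov, Ferraro and Iyengar on stable cohomology that is cited in [F2].

The proof of Theorem A is complete at the end of Section 4.

## 2. Conventions and classical facts

Write $\bar X=X\otimes_Rk$, and similarly for maps. A *chain map* of degree $p$ satisfies $\partial u=(-1)^pu\partial$. A *minimal complex* is a nonnegatively graded complex $X$ of finite free modules with $\partial X\subseteq\mathfrak mX$.

We use the comparison theorem in the following form: a chain map out of a minimal complex lifts through any surjective quasi-isomorphism, uniquely up to homotopy.

Homotopic maps between minimal complexes agree modulo $\mathfrak m$, and homotopic maps from a minimal complex to $k$ are equal. We identify $E$ with $\operatorname{Hom}_R(F,k)$, the graded dual of $\bar F$. The class of a chain map $a\colon F\to F$ is then $\alpha=\varepsilon a$, and the product is $\gamma\alpha=\gamma\circ\bar a$. So $\alpha$ acts on $\bar F$ by $\bar a$, and evaluation, with the usual Koszul sign, gives $\bar F\cong I$ as left $E$-modules.

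Besides basic homological algebra and dimension theory, we use four classical results. All four are also used in [AV].

- **Auslander–Buchsbaum–Serre** [BH, §2.2]. If $R$ is singular, then $F_i\ne0$ for all $i\ge0$.
- **Bass** [BH, §§3.1–3.2]. One has $\mu^{\operatorname{depth}R}\neq0$. The ring $R$ is Gorenstein if and only if $\mu^i=0$ for $i\gg0$. In that case $\mu^d=1$ and all other $\mu^i$ vanish.
- **Cohen.** One has $\widehat R=Q/\mathfrak a$ with $(Q,\mathfrak n)$ regular local and $\mathfrak a\subseteq\mathfrak n^2$. By definition, $R$ is a complete intersection if in some such presentation $\mathfrak a$ is generated by a regular sequence.
- **Tate** [Ta, Theorem 6]. If $R$ is a complete intersection, then $\beta_n=b_n$ for all $n$.

## 3. The exact sequence, regular rings and Gorenstein rings

The first lemma compares the two quasi-isomorphisms $1\otimes\varepsilon$ and $\varepsilon\otimes1$ from $F\otimes F$ to $\bar F$. It was suggested by Sweedler's theorem that an infinite-dimensional Hopf algebra has no nonzero finite-dimensional left ideal [Sw], but it does not use that theorem.

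**Lemma 1.** *Let $R$ be singular. If a chain map $a\colon F\to F$ satisfies $\bar a(\bar F_{\ge i})=0$ for some $i\ge0$, then $\varepsilon a=0$.*

*Proof.* Since $F_i\ne0$, we can choose a basis element $v\in F_i$. Let $P=F_{\le i}$, a subcomplex of $F$, and let $v^*\colon P\to R$ be the coordinate function of $v$. It is a chain map because $P_{i+1}=0$. Its reduction modulo $\mathfrak m$, extended by zero, is a chain map $\lambda\colon F\to k$ because $F$ is minimal.

Lift the chain map $F\to\bar P$, $x\mapsto\varepsilon(x)\bar v$, through $1\otimes\varepsilon$. This gives a chain map of degree $i$,
$$g\colon F\to P\otimes F\subseteq F\otimes F.$$
The chain map $h=(v^*\otimes1)g\colon F\to F$ satisfies $\varepsilon h=\varepsilon$, so it is homotopic to the identity. Hence
$$(\lambda\otimes\varepsilon)(1\otimes a)g=\pm\,\varepsilon ah=\pm\,\varepsilon a.\tag{2}$$

On the other hand, $g$ takes values in degrees $\ge i$, so
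$$(\varepsilon\otimes1)(1\otimes a)g=\bar a\,(\varepsilon\otimes1)g=0.$$
Since $\varepsilon\otimes1\colon F\otimes F\to\bar F$ is a surjective quasi-isomorphism, the map $(1\otimes a)g\colon F\to F\otimes F$ is null-homotopic. By (2), so is $\varepsilon a\colon F\to k$. Hence $\varepsilon a=0$. ∎

**Proof of Theorem A(1)–(3).** If $R$ is regular, then $F$ is finite, every map is bounded, and $S=0$. Assume $R$ is singular. Lemma 1 applies to every bounded chain map, so the map $B\to E$ in (1) is zero. Thus
$$0\to E\to S\to\Sigma B\to0$$
is exact.

We compute $B$ as in [AV, 6.1]. The complex of bounded maps is $F\otimes_R\operatorname{Hom}_R(F,R)$. An injective resolution $R\to J$ gives quasi-isomorphisms
$$F\otimes_R\operatorname{Hom}_R(F,R)\to F\otimes_R\operatorname{Hom}_R(F,J)\leftarrow F\otimes_R\operatorname{Hom}_R(k,J)=\bar F\otimes_k\operatorname{Hom}_R(k,J).$$
They commute with chain maps acting on the first factor. Therefore
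$$B\cong\bar F\otimes_k\operatorname{Ext}_R(k,R)\tag{3}$$
as left $E$-modules. This proves part 1 and gives
$$s_n=\beta_n+\sum_i\mu^i\,\beta_{i-1-n}.$$

Recall that $\beta_j>0$ for every $j\ge0$. If $n\ge0$, the first term is positive. If $n<0$, the term with $i=\operatorname{depth}R$ is positive. This proves part 2.

The sum is finite exactly when $\mu^i=0$ for $i\gg0$, that is, when $R$ is Gorenstein. It then equals $\beta_{d-1-n}$. This proves part 3. ∎

*Remark.* Two statements about other modules accompany parts 2 and 3 in [AV, 6.4, 6.5]. Over a regular ring all $\widehat{\operatorname{Ext}}{}^n_R(M,N)$ vanish, because resolutions can be chosen bounded. Over a Gorenstein ring they are finite for finite $M$ and $N$. Indeed, let $G,G'$ be minimal free resolutions of $M,N$. Then $\operatorname{Hom}_R(G,R)$ is quasi-isomorphic to a bounded truncation of itself. So $G'\otimes\operatorname{Hom}_R(G,R)$ has finite cohomology in each degree, and the analogue of (1) gives the claim.

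## 4. Complete intersections

Completion changes neither $E$ nor $\bar F$. It does not change $B$ either, by flatness and because (3) gives $\mathfrak mB=0$. By (1), it does not change the algebra $S$. From now on we therefore assume that $R$ is singular and that $R=Q/\mathfrak a$ is a Cohen presentation.

Choose minimal generators $x_1,\dots,x_e$ of $\mathfrak n$ and $f_1,\dots,f_r$ of $\mathfrak a$. Then $r\ge\operatorname{height}\mathfrak a=c\ge1$. If $r=c$, the $f_j$ form a regular sequence.

Let $Y$ be a minimal complex. Lift the matrices of its differential to $Q$, and call the resulting map $D$. Write
$$D=\sum_ix_iA_i,\qquad D^2=\sum_jf_jW_j.$$
The reductions of $A_i$ and $W_j$ modulo $\mathfrak n$ are operators $\xi_i$ and $\chi_j$ on $\bar Y$, of degrees $-1$ and $-2$. They are determined by $D$, because the $x_i$ and the $f_j$ give bases of $\mathfrak n/\mathfrak n^2$ and $\mathfrak a/\mathfrak n\mathfrak a$. The $\chi_j$ are Eisenbud's operators [Ei, §1]. Modulo $\mathfrak n$, his construction needs no regularity hypothesis on the $f_j$.

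**Lemma 2.** *If $u$ is a chain map between minimal complexes, then $\bar u$ commutes with each $\chi_j$, and with each $\xi_i$ up to sign. In particular, the operators do not depend on the lift $D$.*

*Proof.* Let $U$ lift $u$, and put $s=(-1)^{|u|}$. Then $N=DU-sUD$ has entries in $\mathfrak a\subseteq\mathfrak n^2$. Hence
$$D^2U-UD^2=DN+sND\tag{4}$$
has entries in $\mathfrak n\mathfrak a$. Compare coefficients of $x_i$ in $N$ and of $f_j$ in (4). For the last assertion take $u=\mathrm{id}$. ∎

We apply this to Tate's complex [Ta], which we write down explicitly. Let $\Lambda$ be the exterior algebra over $Q$ on elements $v_1,\dots,v_e$ of degree $1$, with Koszul differential $\delta=\sum_ix_i\,\partial/\partial v_i$. Since $f_j\in\mathfrak n^2$, there is $z_j\in\mathfrak n\Lambda_1$ with $\delta(z_j)=f_j$.

Let $V$ be the free $Q$-module on symbols $y^{(\nu)}$ of degree $2(\nu_1+\dots+\nu_r)$, for $\nu\in\mathbb N^r$. Let $\ell_j\colon V\to V$ lower $\nu_j$ by one, and send $y^{(\nu)}$ to zero if $\nu_j=0$. On $\Lambda\otimes_QV$ put
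$$D=\delta+\sum_jz_j\ell_j,$$
where $z_j$ acts by left multiplication. The $\ell_j$ commute, the $z_j$ anticommute and square to zero, and $\delta z_j+z_j\delta=f_j$. Therefore $D^2=\sum_jf_j\ell_j$.

It follows that $X=R\otimes_Q\Lambda\otimes_QV$ is a minimal complex with $X_0=R$. Each $\ell_j$ is a chain map of $X$, and $\chi_j=\bar\ell_j$ on $\bar X$.

The next argument extends Serre's proof that the Koszul complex embeds in $F$ [Se, Ch. IV, Appendix I].

**Lemma 3.** *For all $n$ one has $\beta_n\ge b_n+(r-c)\,b_{n-2}$.*

*Proof.* Lift the augmentation $X\to k$ to a chain map $u\colon X\to F$. Suppose $\ker\bar u\ne0$, and take a nonzero homogeneous element of least degree in it. By Lemma 2, this element is killed by all $\chi_j$ and all $\xi_i$.

Being killed by all $\chi_j=\bar\ell_j$, it lies in $(\Lambda/\mathfrak n\Lambda)\,y^{(0)}$. There $\xi_i=\partial/\partial v_i$, so it has degree $0$. But $\bar u$ is bijective in degree $0$, a contradiction.

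Thus $\bar u$ is injective, and coefficientwise
$$\sum_n\beta_nt^n\ \ge\ \frac{(1+t)^e}{(1-t^2)^r}\ =\ \frac{(1+t)^d}{(1-t)^c}\cdot\frac1{(1-t^2)^{r-c}}\ \ge\ \frac{(1+t)^d}{(1-t)^c}\,\bigl(1+(r-c)t^2\bigr).\qquad∎$$

**Proof of Theorem A(4).** If $R$ is not Gorenstein, then it is not a complete intersection and $s_n=\infty$, so there is nothing to prove.

If $R$ is Gorenstein, then $s_n=\beta_n+\beta_{d-1-n}$. Lemma 3 gives the inequality, and Tate's theorem gives equality for complete intersections.

Suppose equality holds with $n\ge2$ or $d-1-n\ge2$. Then $\beta_m=b_m$ for some $m\ge2$. Since $c\ge1$, we have $b_{m-2}>0$. Lemma 3 forces $r=c$, so $R$ is a complete intersection. ∎

This completes the proof of Theorem A.

## 5. The multiplicative structure

Keep the notation of Section 4, and put $\theta_j=\varepsilon\chi_j\in E^2$ for $1\le j\le r$.

**Lemma 4.** *For each $j$ the following hold.*

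(a) *$\theta_j\bar F=\bar F$. Consequently, if $\alpha\in E$ and $\alpha\theta_j=0$, then $\alpha=0$.*

(b) *There is a $k$-linear map $\rho_j\colon E\to E$ of degree $-2$ such that, for all $\alpha\in E$ and $i\ne j$,*
$$\rho_j(\theta_j\alpha)=\alpha,\qquad\rho_j(\alpha\theta_i)=\rho_j(\alpha)\,\theta_i.$$

*Proof.* Choose chain maps $w_i\colon F\to F$ with $\varepsilon w_i=\theta_i$. Then $\bar w_i=\chi_i$ on $\bar F_{\le2}$. For $\alpha=\varepsilon a\in E$, the definition of the product and Lemma 2 give
$$\alpha\theta_i=\alpha\circ\bar w_i,\qquad \theta_i\alpha=\varepsilon\chi_i\bar a=\alpha\circ\chi_i.\tag{5}$$

Lift the augmentation $X\otimes F\to k$ to a chain map $\kappa\colon X\otimes F\to F$. Since
$$(D\otimes1+1\otimes D)^2=D^2\otimes1+1\otimes D^2,$$
Lemma 2 gives
$$\chi_i\bar\kappa=\bar\kappa\,(\bar\ell_i\otimes1+1\otimes\chi_i).\tag{6}$$
In degree $2$, this says that the chain maps $w_i\kappa$ and $\kappa(\ell_i\otimes1+1\otimes w_i)$ have the same composite with $\varepsilon$. They are therefore homotopic, so
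$$\bar w_i\bar\kappa=\bar\kappa\,(\bar\ell_i\otimes1+1\otimes\bar w_i).\tag{7}$$

Fix $j$. For $p\ge0$ define $\kappa_p\colon\bar F\to\bar F$ by $\kappa_p(x)=\bar\kappa(y^{(\nu)}\otimes x)$, where $\nu_j=p$ and the other entries of $\nu$ are zero. Then $\kappa_0=\mathrm{id}$, because $\kappa(1\otimes-)$ lifts the identity of $k$. Equations (6) and (7) give
$$\chi_j\kappa_{p+1}=\kappa_{p+1}\chi_j+\kappa_p,\qquad \bar w_j\kappa_{p+1}=\kappa_{p+1}\bar w_j+\kappa_p,\qquad \bar w_i\kappa_p=\kappa_p\bar w_i\quad(i\ne j).$$

As in repeated integration by parts, put
$$\eta=\sum_{p\ge0}(-1)^p\kappa_{p+1}\chi_j^{\,p}.$$
The sum is finite on each element of $\bar F$. By the first relation, $\chi_j\eta$ telescopes to $\kappa_0=\mathrm{id}$. By the third relation and Lemma 2, $\eta$ commutes with $\bar w_i$ for $i\ne j$. In view of (5), the map $\rho_j(\alpha)=\alpha\circ\eta$ satisfies (b).

By the second relation, the same sum with $\bar w_j$ in place of $\chi_j$ is a right inverse of $\bar w_j$. So $\bar w_j$ is surjective, and (a) follows from (5). ∎

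**Proof of Theorem B.** Put $C=S/E\cong\Sigma B$. By (3), $C$ is a direct sum of shifts of $\bar F$. Hence $C$ is the directed union of its finite-dimensional graded submodules, and each of its elements is killed by some $E^{\ge i}$. Lemma 4(a) gives $C=\theta_1C$.

*Part 1.* By Lemma 4(b), left multiplication by $\theta_1$ is injective on $E$, so $E\cap T=0$. Since $C=\theta_1^pC$ for all $p$, the module $C$ is generated in negative degrees. Thus $S=E+E\cdot S^{<0}$.

*Part 2.* A complement $T'$ of $E$ is isomorphic to $C$, so $T'\subseteq T$. Since $E\cap T=0$, it follows that $T'=T$.

*Part 3.* By induction on length, $\operatorname{Hom}_E(M,E)=0=\operatorname{Ext}^1_E(M,E)$ for every finite-dimensional graded module $M$. So each inclusion $M\subseteq C$ of such a module lifts uniquely to $S$. By uniqueness, the lifts glue to a section of $S\to C$. Now apply part 2.

For the last two parts we use the following observation from [AV].

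> $(*)$ Suppose $S=E\oplus T$, and each $\tau\in T$ satisfies $\tau\theta_1^p=0$ for some $p$. Then $T\cdot T=0$ and $T$ is a two-sided ideal.

Indeed, $T\cong C$ gives $T=\theta_1^pT$, so $\tau T=\tau\theta_1^pT=0$. As $T$ is an $E$-subbimodule, it is then an ideal.

*Part 5.* Here $r\ge c\ge2$, so both $\theta_1$ and $\theta_2$ are defined. They play the role of the regular sequence of length two in Benson and Carlson's theorem on negative Tate cohomology [BC], but they act from opposite sides.

Since $C\cong\Sigma^{1-d}I$ vanishes in degrees $\ge d$, we have $S^{\ge d}=E^{\ge d}$. Let $\sigma\in S$ be homogeneous. Choose $p$ so large that $\theta_1^p\sigma$ and $\sigma\theta_2^p$ lie in $E$, and put $\alpha=\rho_1^p(\theta_1^p\sigma)\in E$. Lemma 4(b) gives
$$\alpha\theta_2^p=\rho_1^p(\theta_1^p\sigma\theta_2^p)=\sigma\theta_2^p.$$
So $\tau=\sigma-\alpha$ satisfies $\tau\theta_2^p=0$.

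For $\gamma\in E$ of sufficiently large degree, $\gamma\tau$ lies in $E$ and satisfies $(\gamma\tau)\theta_2^p=0$. Lemma 4(a) gives $\gamma\tau=0$. Thus $\tau\in T$, which proves $S=E\oplus T$.

Now $T\cong C\cong\Sigma^{1-d}I$ vanishes in large degrees. As $T$ is a right $E$-submodule, $(*)$ applies. Finally, $S^{<0}=T^{<0}$ and $T\cong C$ is generated in negative degrees, so $T=E\cdot S^{<0}$.

*Part 4.* We may complete $Q'$ and write $Q'=Q/\mathfrak b$, with $Q$ regular and $\mathfrak b\subseteq\mathfrak n^2$. Lift $f$ to $f_1\in\mathfrak n^2$, so that $R=Q/\mathfrak a$ with $\mathfrak a=(f_1)+\mathfrak b$. Since $\mathfrak a\ne\mathfrak b$, we can choose minimal generators $f_1,\dots,f_r$ of $\mathfrak a$ with $f_2,\dots,f_r\in\mathfrak b$. Note that $r\ge c=\operatorname{codim}Q'+1\ge2$.

We show that $\theta_1$ is central in $S$, by Eisenbud's argument [Ei, §1]. Reduce the lift $D$ of the differential of $F$ modulo $\mathfrak b$. Over $Q'$ we then have $D^2=fW_1$. Since $f$ is a non-zero-divisor, $W_1$ commutes with $D$. So $W_1$ induces a chain map $w_1$ of $F$, and its class is $\theta_1$.

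Let $u\colon F\to F$ represent a homogeneous element of $S$. Lift it to $U$ over $Q'$, and put $s=(-1)^{|u|}$. In large degrees, $DU-sUD=fH$ for some $H$. Cancelling $f$ in (4) gives
$$W_1U-UW_1=DH+sHD$$
in large degrees. So $w_1u-uw_1$ is a boundary modulo bounded maps, and $\theta_1$ is central.

If $\theta_2\alpha=\gamma\theta_1$ in $E$, then applying $\rho_2$ gives $\alpha=\rho_2(\gamma)\theta_1$. Thus $\theta_2$ acts injectively on $E/E\theta_1$, and $\operatorname{Hom}_E(k,E/E\theta_1)=0$. The exact sequence
$$0\to\Sigma^{-2}E\xrightarrow{\ \theta_1\ }E\to E/E\theta_1\to0$$
now shows that $\theta_1$ acts injectively on $\operatorname{Hom}_E(k,E)$ and on $\operatorname{Ext}^1_E(k,E)$. It also acts as zero on both, because it is central and kills $k$. Hence both vanish, and $\operatorname{depth}E\ge2$.

Part 3 gives $S=E\oplus T$. For $\tau\in T$ and $p\gg0$ we have $\tau\theta_1^p=\theta_1^p\tau=0$, so $(*)$ applies. ∎

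## References

- **[AI]** L. L. Avramov and S. B. Iyengar, *Bass numbers over local rings via stable cohomology*, J. Commut. Algebra 5 (2013); arXiv:1208.4458.
- **[Av]** L. L. Avramov, *Infinite free resolutions*, in Six Lectures on Commutative Algebra, Birkhäuser, 1998, 1–118.
- **[AV]** L. L. Avramov and O. Veliche, *Stable cohomology over local rings*, Adv. Math. 213 (2007), 93–139; arXiv:math/0508021.
- **[BC]** D. J. Benson and J. F. Carlson, *Products in negative cohomology*, J. Pure Appl. Algebra 82 (1992), 107–129.
- **[BH]** W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, revised edition, Cambridge University Press, 1998.
- **[Ei]** D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980), 35–64.
- **[F1]** L. Ferraro, *A bimodule structure for the bounded cohomology of commutative local rings*, J. Algebra 537 (2019), 297–315.
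- **[F2]** L. Ferraro, *On a question of Takahashi concerning direct summands of syzygies*, arXiv:2611.01630.
- **[IMT]** S. B. Iyengar, S. Maitra and T. Tribone, *Unstable elements in cohomology and a question of Lescot*, arXiv:2507.23213.
- **[Le]** J. Lescot, *La série de Bass d'un produit fibré d'anneaux locaux*, Lecture Notes in Math. 1029, Springer, 1983, 218–239.
- **[Ma]** A. Martsinkovsky, *A remarkable property of the (co)syzygy modules of the residue field of a nonregular local ring*, J. Pure Appl. Algebra 110 (1996), 9–13.
- **[Se]** J.-P. Serre, *Local Algebra*, Springer, 2000.
- **[Sw]** M. E. Sweedler, *Integrals for Hopf algebras*, Ann. of Math. 89 (1969), 323–335.
- **[Ta]** J. Tate, *Homology of Noetherian rings and local rings*, Illinois J. Math. 1 (1957), 14–27.
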